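\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\h}{\mathfrak{h}}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Hard Lefschetz on Chow groups\\ and finite-dimensionality of motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hard Lefschetz conjecture for Chow groups predicts that intersecting with an ample divisor is injective on cycles of codimension less than half the dimension. It makes no assertion in the middle dimension, where the relations conjectured by Kimura and O'Sullivan lie. We show that it nevertheless implies that all smooth complex hypersurfaces and all projective K3 surfaces have finite-dimensional motives, that every complex Chow motive is Schur-finite, and that numerical motives form a Tannakian category after the usual change of signs. Neither the standard conjectures nor the existence of a filtration on Chow groups is assumed. The conjecture is only needed modulo smash-nilpotence, and only for resolutions of nodal cubic hypersurfaces. The key point is unconditional: we construct on such resolutions explicit cycles, below the middle codimension, which are annihilated by an ample class and whose vanishing forces Kimura's relations.

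\noindent{\it 2020 Mathematics Subject Classification 14C15, 14C25, 14J70}
\end{abstract}

\section*{Introduction}

Most results that pass from the cohomology of a variety $X$ to its Chow groups rely on the nilpotence of the homologically trivial self-correspondences of $X$. This is hypothesis $(\star\star)$ in Vial's study \cite{Vial} of the niveau filtration, and its main source is the finite-dimensionality of Kimura and O'Sullivan \cite{Kimura}. Finite-dimensionality is known for varieties dominated by products of curves, among them the Fermat hypersurfaces \cite{SK}, and for special families of K3 surfaces; see for instance \cite{FF}. A recent preprint \cite{OpenAI} treats the surfaces with $p_g=0$. It is open for general hypersurfaces and for general K3 surfaces.

The place of finite-dimensionality among the conjectures on algebraic cycles has been studied from several sides. Andr\'e and Kahn \cite{AK} deduce it from the standard conjectures together with the Bloch--Beilinson--Murre conjectures \cite{Jannsen94}, and Vial \cite[\S3]{Vial} gives a conditional converse. Ayoub \cite{Ayoub} deduces Schur-finiteness from his conservation conjecture by degenerating hypersurfaces. Bondarko \cite{Bondarko} deduces the finite-dimensionality of numerical motives from the conservativity of realizations. In each of these deductions the hypothesis provides, fairly directly, a way of showing that an idempotent correspondence is zero.

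In this paper we start from a hypothesis of another kind. Let $W$ be a smooth projective complex variety of dimension $m$ with an ample class $A$. The \emph{hard Lefschetz conjecture for Chow groups} asserts that
$$A^{m-2p} : \CH^p(W)\longrightarrow \CH^{m-p}(W)\quad\text{is injective for } 2p\le m .$$
It is a variant of a conjecture of Beilinson \cite{Beilinson}, and is stated in this form by Fu \cite[Conjecture 1]{Fu}. Fu derives it from the Lefschetz standard conjecture and the Bloch--Beilinson conjectures. He also shows that for abelian varieties it is equivalent to Beauville's vanishing conjecture. Laterveer \cite{Laterveer} obtains statements of this type by assuming finite-dimensionality.

We go in the opposite direction. Kimura's relation for $X$ is the vanishing of a middle-dimensional cycle on $X^n\times X^n$, and for $2p=m$ the conjecture above is empty. The main idea is to replace that cycle by one on an odd-dimensional variety. If $g$ is a general cubic polynomial, the projective closure of
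$$g(x_1)+\cdots+g(x_n)=g(y_1)+\cdots+g(y_n)$$
is a nodal cubic. It contains the graphs of all permutations, in codimension just below half its dimension. Once $n$ exceeds the number of critical points of $g$, every node is fixed by a transposition. A suitable signed sum of the graphs then has trivial local classes, and gives rise to a cycle on the resolution that is annihilated by an ample class.

This is carried out in \S1, where we deduce Kimura's relation on every smooth affine variety with stably trivial tangent bundle. In \S2 we treat hypersurfaces and K3 surfaces, and in \S3 arbitrary varieties.

Theorems \ref{affine} and \ref{main} are implications between conjectures. We do not prove the hard Lefschetz conjecture. Nor do we deduce from it the finite-dimensionality of all Chow motives or the Bloch--Beilinson--Murre conjectures.

\paragraph{Notations.} Varieties are defined over $\C$, and Chow groups have rational coefficients unless stated otherwise. The contravariant Chow motive of a smooth projective variety $X$ is $\h(X)$. A motive $M$ is \emph{even} if $\bigwedge^nM=0$ for some $n$, \emph{odd} if $\operatorname{Sym}^nM=0$ for some $n$, and \emph{finite-dimensional} if it is the sum of an even and an odd motive. It is \emph{Schur-finite} if it is annihilated by some Schur functor \cite{Deligne02, Mazza}. A class $\zeta\in\CH^*(W)$ is \emph{smash-nilpotent} if $\zeta^{\times k}=0$ in $\CH^*(W^k)$ for some $k\ge1$. For an integer $d$, we write $\varepsilon_d$ for the character $\sgn^{d+1}$ of the symmetric group $\Sy_n$.

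\section{Primitive cycles on nodal cubics}

\subsection*{Statement of the results}

A \emph{resolved nodal cubic} is the blow-up, at its singular points, of a projective cubic hypersurface whose singularities are ordinary double points. Consider the following statement.

\begin{itemize}
\item[(L)] If $W$ is a resolved nodal cubic of dimension $2p+1$, then every class in $\CH^p(W)$ that is annihilated by an ample class is smash-nilpotent.
\end{itemize}

The hard Lefschetz conjecture for Chow groups implies (L), and so do much weaker versions of it. Indeed, if $\zeta$ is as in (L), then $\zeta^{\times c}$ has codimension $cp$ in a variety of dimension $2cp+c$ and is again annihilated by an ample class. It is therefore enough to know the conjecture when $m-2p\ge c$, for any one constant $c$. Since algebraically trivial cycles are smash-nilpotent \cite{Voevodsky, Voisin}, it is also enough to know it modulo algebraic equivalence.

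\begin{mainthm}\label{affine}
Assume \emph{(L)}. Let $U$ be a smooth affine variety of dimension $d\ge1$ whose tangent bundle is stably trivial. Then there is an integer $n\geq 1$ such that
$$\sum_{\sigma\in\Sy_n}\varepsilon_d(\sigma)\,[\Gamma_\sigma]=0\quad\text{in } \CH^{nd}(U^n\times U^n),$$
where $\Gamma_\sigma$ is the graph of the permutation $\sigma$ of the factors of $U^n$.
\end{mainthm}

\begin{mainthm}\label{main}
Assume \emph{(L)}. Then the following statements hold.
\begin{enumerate}
\item Every smooth hypersurface in projective space has a finite-dimensional Chow motive.
\item Every projective K3 surface has a finite-dimensional Chow motive.
\item Every Chow motive is Schur-finite.
\item Every numerical motive is finite-dimensional. More precisely, let $S$ be a simple numerical motive and let $d$ be the least dimension of a variety whose numerical motive contains a Tate twist of $S$. Then $S$ is even if $d$ is even, and odd if $d$ is odd.
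\end{enumerate}
\end{mainthm}

\subsection{Construction of the cycle}

Nothing is assumed in this paragraph. Let $g$ be a polynomial of degree at most $3$ on $\A^N$. For $n\ge 2$ we set
$$Z_{g,n}:=\Big\{\sum_{i=1}^n g(x_i)=\sum_{i=1}^n g(y_i)\Big\}\subseteq(\A^N)^n\times(\A^N)^n .$$
This scheme contains the linear subspaces $\Gamma_\sigma=\{y_i=x_{\sigma(i)}\text{ for all }i\}$, and we define
$$\kappa_{g,n}:=\sum_{\sigma\in\Sy_n}\varepsilon_N(\sigma)\,[\Gamma_\sigma]\in\CH_{nN}(Z_{g,n}).$$

Call $g$ \emph{general} if the partial derivatives of its cubic part have no common zero other than the origin, and if all the critical points of $g$ are non-degenerate. Under the first condition, which is open, the critical schemes form a finite flat family of degree $2^N$. Hence the general polynomials form an open set, and each of them has $2^N$ critical points. This set is stable under scaling and contains $\sum_{a=1}^N(t_a^3-3t_a)$.

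Let $g$ be general and let $Y\subset\PP^{2nN}$ be the closure of $Z_{g,n}$. It is a cubic of dimension $2p+1$, where $p:=nN-1\ge1$. The first condition shows that $Y$ is smooth along the hyperplane at infinity. A point $(x,y)\in Z_{g,n}$ is singular exactly when all the $x_i$ and all the $y_i$ are critical points of $g$, and the second condition shows that it is then an ordinary double point. Let $W\to Y$ be the blow-up of these points.

\begin{proposition}\label{cycle}
Suppose that $g$ is general and that $n>2^N$. Then there is a class $\zeta\in\CH^p(W)$ which is annihilated by an ample class, and whose push-forward to $Y$ restricts to $\kappa_{g,n}$ on $Z_{g,n}$.
\end{proposition}

\begin{proof}
Let $\widetilde\PP$ be the blow-up of $\PP^{2p+2}$ at the nodes of $Y$. Write $H$ for the pull-back of the hyperplane class and $E_j\simeq\PP^{2p+1}$ for the exceptional divisors. The inclusion $\iota:W\to\widetilde\PP$ is that of a smooth divisor of class $3H-2\sum_jE_j$, which meets $E_j$ transversally along a smooth quadric $Q_j$ of dimension $2p$. Put
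$$\kappa:=\sum_{\sigma\in\Sy_n}\varepsilon_N(\sigma)\,[\widetilde\Gamma_\sigma]\in\CH^p(W),$$
where $\widetilde\Gamma_\sigma$ is the strict transform of the closure of $\Gamma_\sigma$. The group $\Sy_n$ acts on $Y$ and on $W$ by permuting $x_1,\dots,x_n$ and fixing the other coordinates. It acts on $\kappa$ through $\varepsilon_N$.

We first compute $\kappa|_{Q_j}$. The group $\CH^p(Q_j)$ has as a basis the classes $\ell,\ell'$ of the two rulings, and $\ell+\ell'$ is the $p$-th power of the hyperplane class. An orthogonal transformation acts on $\ell-\ell'$ by its determinant. Let $(x,y)$ be the node below $Q_j$. The $x_i$ are critical points of $g$ and $n>2^N$, so two of them are equal. The corresponding transposition $\tau$ fixes the node and preserves the Hessian of the equation of $Z_{g,n}$ there. It exchanges two blocks of $N$ coordinates, so that
$$\tau^*(\ell-\ell')=(-1)^N(\ell-\ell'),\qquad\text{whereas}\qquad \tau^*\kappa=(-1)^{N+1}\kappa .$$
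The component of $\kappa|_{Q_j}$ along $\ell-\ell'$ is therefore zero. In other words, $\kappa|_{Q_j}$ is a multiple of $E_j^p|_{Q_j}=(-1)^p(\ell+\ell')$.

Consequently there are rational numbers $a_j$ such that, for every $a\in\Q$, the class
$$\zeta:=\kappa-\iota^*\Big(aH^p+\sum_j a_jE_j^p\Big)$$
restricts to zero on every $Q_j$. In particular $E_j\cdot\zeta=0$ for all $j$.

The group $\CH^{p+1}(\widetilde\PP)$ has as a basis $H^{p+1}$ and the classes $E_j^{p+1}$. The restriction of $\iota_*\zeta$ to $E_j$ is the push-forward of $\zeta|_{Q_j}$, hence is zero. Since $E_j^{p+1}|_{E_j}\ne0$, the class $\iota_*\zeta$ is a multiple of $H^{p+1}$. As $\iota_*\iota^*H^p=3H^{p+1}$, we may choose $a$ so that $\iota_*\zeta=0$. Then
$$3H\cdot\zeta=\Big(3H-2\sum_jE_j\Big)\cdot\zeta=\iota^*\iota_*\zeta=0 .$$
Thus $\zeta$ is annihilated by $kH-\sum_jE_j$, which is ample for $k$ large.

Finally, $H$ is trivial over $Z_{g,n}$, and $\iota^*E_j^p$ is a positive-dimensional class supported over a point of $Y$. The image of $\zeta$ in $\CH_{nN}(Z_{g,n})$ is therefore $\kappa_{g,n}$.
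\end{proof}

\begin{remark}
The construction is suggested by the fact that the cohomology attached to the exponential of a general cubic $g$ is concentrated in degree $N$ and has rank $2^N$; see \cite[8.4--8.5]{Deligne74}. The cycle $\kappa_{g,n}$ plays the role of the projector onto its $n$-th exterior power.
\end{remark}

\subsection{Specialization to arbitrary cubic polynomials}

\begin{proposition}\label{allcubics}
Assume \emph{(L)}. For every polynomial $g$ of degree at most $3$, there is an integer $n\ge2$ such that $\kappa_{g,n}=0$.
\end{proposition}

\begin{proof}
Suppose first that $g$ is general and let $n_0=2^N+1$. By (L), the class $\zeta$ of Proposition \ref{cycle} satisfies $\zeta^{\times k}=0$ for some $k$. Hence $\kappa_{g,n_0}^{\times k}=0$ on $Z_{g,n_0}^k$. Put $n=kn_0$. Pushing forward along the closed immersion $Z_{g,n_0}^k\subseteq Z_{g,n}$ gives
$$\sum_{\sigma\in\Sy_{n_0}^k}\varepsilon_N(\sigma)[\Gamma_\sigma]=0\quad\text{in }\CH_{nN}(Z_{g,n}).$$
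Applying $\sum_{\tau\in\Sy_n}\varepsilon_N(\tau)\tau_*$ to this identity yields $(n_0!)^k\kappa_{g,n}=0$.

Now let $g$ be arbitrary. Choose a general polynomial $g'$ and let $K$ be an algebraic closure of $\C(s)$. The polynomial $g_s:=g+sg'=s(g'+s^{-1}g)$ is general over $K$. The fields $K$ and $\C$ are abstractly isomorphic, so the first part applies to $g_s$: there is an $n$ such that $\kappa_{g_s,n}=0$ over $K$. This identity holds over a finite extension of $\C(s)$. By push-forward it holds over $\C(s)$, our coefficients being rational. The specialization map at $s=0$ \cite[\S20.3]{Fulton} sends $[\Gamma_\sigma]$ to $[\Gamma_\sigma]$, and we get $\kappa_{g,n}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{affine}}

We begin with a standard lemma.

\begin{lemma}\label{quadrics}
Let $U$ be a smooth affine variety with stably trivial tangent bundle. Then $U$ is isomorphic to the zero scheme, in some $\A^M$, of $r\ge 1$ polynomials $f_1,\dots,f_r$ of degree at most $2$ whose differentials are linearly independent at every point of $U$.
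\end{lemma}

\begin{proof}
Embed $U$ in an affine space, with ideal $I$. The module $I/I^2$ is stably free, and becomes free after we add coordinates that vanish on $U$. Let $J\subseteq I$ be the ideal generated by lifts of a basis. Since $I=J+I^2$, Nakayama's lemma gives $e\in I$ with $(1-e)I\subseteq J$. Adding a variable $w$ and the equation $w(1-e)=1$ to the chosen generators of $J$, we present $U$ by equations with independent differentials.

Given two variables $t'$ and $t''$, we may add a variable $t$ together with the equation $t=t't''$, and substitute $t$ for $t't''$ in a monomial of one of the other equations. This preserves the zero scheme and the independence of the differentials. After finitely many such steps all equations have degree at most $2$.
\end{proof}

The rest of the proof is a form of the Cayley trick. The map $\Phi$ below is closely related to the localized Gysin map of Kiem and Li \cite{KL}.

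With the notation of the lemma, consider the polynomial
$$g(x,u):=\sum_{a=1}^ru_af_a(x)\quad\text{on }\A^M\times\A^r .$$
It has degree at most $3$. Here $N=M+r$ and $d=M-r$, so that $\varepsilon_N=\varepsilon_d$. By Proposition \ref{allcubics} we may fix $n$ with $\kappa_{g,n}=0$.

Put $B=(\A^M)^{2n}$, $T=U^{2n}\subset B$ and $P=\PP^{2nr-1}$. Let $h$ be the hyperplane class of $P$, and let
$$V:=\Big\{\sum_{i,a}u_{ia}f_a(x_i)=\sum_{i,a}v_{ia}f_a(y_i)\Big\}\subset B\times P,$$
where $(x,y)\in B$ and $[u:v]\in P$. Over $B\setminus T$, the scheme $V$ is a bundle of hyperplanes of $P$. It contains $T\times P$ and is smooth along it, by the independence of the differentials. So $V$ is smooth. The normal bundle $\mathcal N$ of the inclusion $j:T\times P\to V$ is the kernel of a surjection $\mathcal O^{2nr}\to\mathcal O(1)$. It has rank $2nr-1$ and total Chern class $(1+h)^{-1}$. With $q:T\times P\to T$ the projection, we set
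$$\Phi:=q_*j^*:\CH^*(V)\longrightarrow\CH^*(T).$$

\paragraph{Step 1: $\Phi(h\cdot\CH^*(V))\subseteq\Q\,[T]$.}
By localization and the projective bundle formula, $\CH^*(V)$ is spanned by the powers of $h$ and the image of $j_*$. The map $\Phi$ sends a power of $h$ to a multiple of $[T]$. For $\gamma\in\CH^*(T\times P)$, the self-intersection formula gives
$$j^*(h\cdot j_*\gamma)=h\cdot(-h)^{2nr-1}\cdot\gamma=0 .$$

\paragraph{Step 2: the images of the graphs.}
Let
$$G_\sigma:=\{y_i=x_{\sigma(i)},\ v_i=u_{\sigma(i)}\text{ for all } i\}\simeq(\A^M)^n\times\PP^{nr-1}$$
be the subvariety of $V$ that corresponds to $\Gamma_\sigma\subset Z_{g,n}$. Its scheme-theoretic intersection with $T\times P$ is $U^n\times\PP^{nr-1}$, which has trivial normal bundle of rank $nr$ in $G_\sigma$. The excess bundle thus has rank $nr-1$ and total Chern class $(1+h)^{-1}$. By the excess intersection formula \cite[Theorem 6.3]{Fulton},
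$$j^*[G_\sigma]=(-h)^{nr-1}\cdot[U^n\times\PP^{nr-1}].$$
Hence $\Phi[G_\sigma]$ is $(-1)^{nr-1}$ times the class of the graph of $\sigma$ in $U^n\times U^n$.

\paragraph{Step 3: conclusion.}
The open subset $Z_{g,n}\setminus\{u=v=0\}$ is the complement of the zero section in the line bundle $\mathcal O_V(-1)$. The kernel of the pull-back from $V$ to it is $h\cdot\CH^*(V)$. Since $\kappa_{g,n}=0$, this kernel contains $\sum_\sigma\varepsilon_d(\sigma)[G_\sigma]$. By Steps 1 and 2, the cycle in Theorem \ref{affine} is a multiple of $[T]$. It has codimension $nd>0$, so it is zero. \qed

\section{Some applications}

\subsection{A criterion for finite-dimensionality}

Let $X$ be a smooth projective variety of dimension $d\ge1$, and let $U\subset X$ be a dense affine open subset with stably trivial tangent bundle. Choose resolutions $\nu_l:D_l\to X$ of the components of the divisor $X\setminus U$. Pull-back and push-forward give morphisms
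$$\alpha:\h(X)\to R,\qquad\beta:R(-1)\to\h(X),\qquad\text{where }R:=\bigoplus_l\h(D_l).$$
We write $\alpha_i$ and $\beta_i$ for the morphisms obtained by applying $\alpha$ and $\beta$ in the $i$-th factor of a tensor power of $\h(X)$. Let
$$\pi_n:=\frac1{n!}\sum_{\sigma\in\Sy_n}\varepsilon_d(\sigma)\,\sigma\in\Q[\Sy_n].$$
The image of this idempotent on $M^{\otimes n}$ is $\bigwedge^nM$ if $d$ is even, and $\operatorname{Sym}^nM$ if $d$ is odd.

\begin{proposition}\label{boundary}
Assume \emph{(L)}. There are an integer $n$ and morphisms $a_i$, $b_i$ such that
\begin{equation}\label{relation}
\pi_n=\sum_{i=1}^na_i\circ\alpha_i+\sum_{i=1}^n\beta_i\circ b_i\quad\text{in }\operatorname{End}(\h(X)^{\otimes n}).
\end{equation}
In particular, if $e$ is an idempotent endomorphism of $\h(X)$ with $\alpha\circ e=0$ and $e\circ\beta=0$, then the motive $(X,e)$ is even if $d$ is even, and odd if $d$ is odd. The same holds for numerical motives.
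\end{proposition}

\begin{proof}
By Theorem \ref{affine} and localization, there is an $n$ such that the cycle $\pi_n$ on $X^n\times X^n$ is supported on the complement of $U^{2n}$. Proper surjective morphisms induce surjections on rational Chow groups. So $\pi_n$ is a sum of push-forwards from products in which one of the $2n$ factors $X$ is replaced by some $D_l$. If this is the $i$-th factor of the source, the resulting correspondence has the form $a\circ\alpha_i$. If it is the $i$-th factor of the target, the correspondence has the form $\beta_i\circ b$. This proves \eqref{relation}. The remaining assertions follow on composing \eqref{relation} with $e^{\otimes n}$ on both sides.
\end{proof}

\subsection{Hypersurfaces}

We prove part 1 of Theorem \ref{main}. The auxiliary variety is taken from the inductive structure of Shioda and Katsura \cite{SK}.

Let $X=\{f=0\}\subset\PP^{d+1}$ be a smooth hypersurface of degree $\delta$. We may assume $d\ge1$ and $\delta\ge2$. Consider the smooth hypersurface
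$$X':=\{f(x)+w^\delta=z^\delta\}\subset\PP^{d+3}.$$
The group $\mu_\delta$ acts on $X'$ by multiplying $z$, with quotient $\PP^{d+2}$. If $e_0$ is the averaging idempotent, then
$$\h(X')\simeq\h(\PP^{d+2})\oplus(X',1-e_0).$$
The divisor $D=X'\cap\{z=0\}$ is smooth. Its complement is a smooth affine hypersurface, so it has stably trivial tangent bundle. Since $\mu_\delta$ fixes $D$ pointwise, we have $\alpha\circ(1-e_0)=0$ and $(1-e_0)\circ\beta=0$. By Proposition \ref{boundary}, $\h(X')$ is finite-dimensional.

It remains to show that $\h(X)(-1)$ is a direct summand of $\h(X')$. For $\xi\in\mu_\delta$, the hyperplane $w=\xi z$ cuts $X'$ along a cone $C_\xi$ over $X$. Let $\widetilde C_\xi$ be the blow-up of $C_\xi$ at its vertex. It comes with a $\PP^1$-bundle structure $b_\xi:\widetilde C_\xi\to X$ and a morphism $c_\xi:\widetilde C_\xi\to X'$. For $\xi\ne\xi'$, the scheme $C_\xi\cap C_{\xi'}$ is $X'\cap\{w=z=0\}=X$. It is smooth of codimension $2$ in $X'$ and contains neither vertex. So $c_\xi$ and $c_{\xi'}$ are transversal, and their fibre product is $X$, on which $b_\xi$ and $b_{\xi'}$ both induce the identity. The composite
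$$\h(X)(-1)\xrightarrow{\ (c_\xi)_*b_\xi^*\ }\h(X')\xrightarrow{\ (b_{\xi'})_*c_{\xi'}^*\ }\h(X)(-1)$$
is therefore the identity. \qed

\begin{corollary}
Assume \emph{(L)}. Then property $(\star\star)$ of \emph{\cite{Vial}} holds for every smooth projective variety dominated by a product of smooth hypersurfaces. Moreover, every homologically trivial cycle on a smooth hypersurface of odd dimension is smash-nilpotent, as conjectured by Voevodsky \emph{\cite{Voevodsky}}.
\end{corollary}

\begin{proof}
Finite-dimensionality is stable under products and direct summands, and it implies $(\star\star)$ by \cite{Kimura}. The motive of an odd-dimensional hypersurface is the sum of Tate motives and of a motive $M$ with only odd cohomology. Being finite-dimensional, $M$ is odd. A homologically trivial cycle is a morphism from a Tate motive to $M$, and a morphism from an even motive to an odd motive is smash-nilpotent \cite[Proposition 6.1]{Kimura}.
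\end{proof}

\subsection{K3 surfaces}

We prove part 2 of Theorem \ref{main}. Let $S$ be a projective K3 surface. By the theorem of Bogomolov and Mumford \cite[Appendix]{MM}, some ample divisor on $S$ is a sum of rational curves. Let $U$ be its complement, which is affine. By \cite{BV}, all points on rational curves of $S$ have the same class $o$, and $c_2(S)=24\,o$ in the integral Chow group.

The bundle $T_U$ thus has trivial determinant, and $c_2(T_U)=0$ integrally. On a smooth surface, a class in $K_0$ is determined by its rank, its determinant and its integral second Chern class \cite[Example 15.3.6]{Fulton}. Hence $[T_U]=[\mathcal O_U^2]$ in $K_0(U)$. As $U$ is affine, $T_U$ is stably trivial.

Let $L_1,\dots,L_\rho$ be an orthogonal basis of $\CH^1(S)$ and put
$$e:=\Delta_S-o\times S-S\times o-\sum_i\frac{L_i\times L_i}{\deg L_i^2}.$$
This is a symmetric idempotent, and $(S,1-e)$ is a sum of Tate motives. Each $D_l$ is a projective line. So the components of $\beta$ are the classes of the curves $\nu_l(D_l)$ and the class $o$, and $e$ annihilates all of them. Therefore $e\circ\beta=0$, and $\alpha\circ e=0$ by transposition. By Proposition \ref{boundary}, $(S,e)$ is even. \qed

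\medskip

Yin \cite{Yin} proved that the finite-dimensionality of $\h(S)$ is equivalent to the following statement, conjectured by Voisin.

\begin{corollary}
Assume \emph{(L)}. For every projective K3 surface $S$ and every $n$, the cycle class map is injective on the subring of $\CH^*(S^n)$ generated by the divisors and the diagonals. \qed
\end{corollary}

\section{Motives of arbitrary varieties}

Every smooth projective variety has a dense affine open subset with trivial tangent bundle. Under (L), relation \eqref{relation} is therefore always available, with $R$ a sum of motives of varieties of smaller dimension. This allows an induction on the dimension.

\subsection{Schur-finiteness}

We prove part 3 of Theorem \ref{main}. Schur-finiteness is stable under sums, direct summands and Tate twists. If the Schur functor of a Young diagram annihilates a motive, then so does that of every larger diagram \cite{Deligne02, Mazza}. It is enough to treat $\h(X)$, and the case $\dim X=0$ is clear. By induction, there is an integer $r$ such that $R$ and $R(-1)$ are annihilated by the Schur functor of every diagram that contains the $r\times r$ square.

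Let $n$ be as in \eqref{relation} and choose a multiple $k$ of $n$ with $k>4nr$. Let $\lambda$ be the $k\times k$ square and let $z_\lambda\in\Q[\Sy_{k^2}]$ be the corresponding central idempotent. Put $m=k^2/n$, and view $\pi:=\pi_n^{\otimes m}$ as an element of $\Q[\Sy_n^m]\subseteq\Q[\Sy_{k^2}]$. The irreducible representation attached to $\lambda$ contains the trivial character of its row group and the sign character of its column group. Each of these groups contains a conjugate of $\Sy_n^m$. Hence $z_\lambda\pi\neq0$ in $\Q[\Sy_{k^2}]$.

We claim that $z_\lambda\pi$ acts as zero on $\h(X)^{\otimes k^2}$. For a set $I$ of indices, let $\alpha_I$ and $\beta_I$ be obtained by applying $\alpha$ and $\beta$ in all the factors indexed by $I$. Substitute \eqref{relation} in each of the $m$ factors of $\pi$ and expand. Every term has the form $a\circ\alpha_I$ or $\beta_I\circ b$ for some $I$ with
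$$|I|\ge m/2=k^2/2n>2rk .$$
Let $z_\mu$ run through the primitive central idempotents of the group algebra of the permutations of $I$. By the branching rule, $z_\mu z_\lambda=0$ unless $\mu\subseteq\lambda$. A diagram $\mu\subseteq\lambda$ that does not contain the $r\times r$ square has at most $2rk$ boxes. So whenever $z_\mu z_\lambda\ne0$, the idempotent $z_\mu$ annihilates $R^{\otimes I}$ and $R(-1)^{\otimes I}$. Since $z_\mu$ commutes with $\alpha_I$ and $\beta_I$, we get
$$\alpha_I\circ z_\lambda=\sum_{\mu\subseteq\lambda}z_\mu\circ\alpha_I\circ z_\lambda=0,\qquad z_\lambda\circ\beta_I=\sum_{\mu\subseteq\lambda}z_\lambda\circ\beta_I\circ z_\mu=0 .$$
Thus $z_\lambda\pi=z_\lambda\pi z_\lambda$ acts as zero, as claimed.

The algebra $z_\lambda\Q[\Sy_{k^2}]$ is simple, and its non-zero element $z_\lambda\pi$ acts as zero. So $z_\lambda$ acts as zero, that is, the Schur functor of $\lambda$ annihilates $\h(X)$. \qed

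\subsection{Numerical motives}

We prove part 4 of Theorem \ref{main}. The category of numerical motives is semisimple abelian by Jannsen's theorem \cite{Jannsen92}, so it is enough to prove the assertion on simple objects. Let $S$ be simple. After a Tate twist, we may write $S=(X,e)$ with $d=\dim X$ minimal. If $d=0$, then $S$ is even. Suppose that $d\ge1$. If $\alpha\circ e$ or $e\circ\beta$ were non-zero, then $S$ would be a direct summand of $R$ or of $R(-1)$. A Tate twist of $S$ would then occur in the motive of some $D_l$, contradicting the minimality of $d$. So both vanish, and Proposition \ref{boundary} applies. \qed

\begin{corollary}
Assume \emph{(L)}. After changing the sign of the commutativity constraint on odd motives, the category of numerical motives over $\C$ is semisimple Tannakian.
\end{corollary}

\begin{proof}
A non-zero motive cannot be both even and odd, and parity is additive under tensor products \cite{Kimura, AK}. Parity therefore defines a $\mathbf Z/2$-grading of the tensor category. After the change of signs, the dimension of every object is a non-negative integer, and Deligne's criterion \cite[Th\'eor\`eme 7.1]{Deligne90} applies.
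\end{proof}

\end{document}
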